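# Coproducts of monads on Set via Lambek's argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Milius, Bowler and Levy determined when consistent monads on Set have a coproduct. They also showed that the coproduct, whenever it exists, is given by an initial-algebra formula. We give a short proof of both theorems for arbitrary set-indexed families. The original proof of the hard direction follows a transfinite chain and builds a separate test algebra for every ordinal. We replace it by a single test algebra and the argument of Lambek's lemma.

## 1. The theorems

We work with the axiom of choice. Let $S$ be a monad on Set with unit $\eta$. We call the elements $\eta x\in SX$ *variables* and write $\bar SX=SX\setminus\eta[X]$.

- $S$ is *consistent* if every $\eta_X$ is injective.
- A cardinal $\kappa$ is a *fixpoint* of $S$ if $|S\kappa|=\kappa$.
- $S$ is *exceptional* if it is isomorphic either to an exception monad $M_EX=X+E$, or to the submonad $M_E^0$ that agrees with $M_E$ on nonempty sets and sends $\emptyset$ to $\emptyset$. These are the "substantially exceptional" monads of [1].

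Throughout, $(S_i)_{i\in I}$ is a set-indexed family of consistent monads.

**Theorem A (existence criterion [1]).** *The coproduct of the $S_i$ exists if and only if at most one of them is non-exceptional or they have arbitrarily large common fixpoints.*

In particular, two consistent monads have a coproduct if and only if one is exceptional or they have arbitrarily large common fixpoints. For families, [1] asks for common fixpoints of the non-exceptional members only. This is equivalent, since every sufficiently large cardinal is a fixpoint of all the exceptional members.

A *multialgebra* is a set with an Eilenberg–Moore $S_i$-algebra structure for each $i$. A homomorphism of multialgebras is a map that is an $S_i$-homomorphism for each $i$. Like the earlier proofs, we use the following standard translation. Its proof is recalled in the appendix.

**Fact (Kelly [5]).** *The coproduct exists if and only if there is a free multialgebra on every set. It is then the monad of free multialgebras.*

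A *solution over a set $A$* is a family of sets $N_i$ together with injections

$$r_i:\bar S_iX_i\rightarrowtail N_i,\qquad\text{where }X_i=A+\sum_{j\ne i}N_j .$$

Its *total set* is $K=A+\sum_iN_i$, so $K=X_i+N_i$ for each $i$. A *morphism* of solutions is an injection $f:K\to K'$ that is the identity on $A$, maps each $N_i$ into $N_i'$, and satisfies

$$f(r_iu)=r_i'\bigl(S_i(f|X_i)(u)\bigr)\qquad(u\in\bar S_iX_i).$$

Here $f|X_i$ is a map $X_i\to X_i'$, and the right side is defined by Lemma 1 below. In the language of [1], solutions are the algebras of the system $N_i=\bar S_i(A+\sum_{j\ne i}N_j)$ in the category of sets and injections.

**Theorem B (the formula and its converse [1]).** *For each set $A$ the following are equivalent:*

- (a) *there is a free multialgebra on $A$;*
- (b) *there is a solution over $A$;*
- (c) *there is an initial solution over $A$.*

*In an initial solution every $r_i$ is bijective. The resulting bijections $S_iX_i\cong X_i+N_i=K$ make $K=A+\sum_iN_i$ the free multialgebra on $A$.*

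## 2. Previous proofs, and what is new

Ghani and Uustalu [4] found the formula for ideal monads. Theorems A and B are due to Adámek, Milius, Bowler and Levy [1, §§V–VIII], who prove them for two monads and state the extensions to families.

Adámek [2] extended the sufficiency of common fixpoints, and the formula, to other categories; for necessity he refers to [1]. Adámek, Milius and Moss [3] showed how to obtain an initial algebra from a pre-fixed point without iteration. Their method simplifies (b)⇒(c), but it needs a solution to start from. I know of no earlier proof of (a)⇒(b), or of necessity in Theorem A, other than that of [1].

That proof forms the ordinal-indexed initial chain of the system and its canonical cocones. For every ordinal it constructs a bialgebra, and shows by transfinite induction that the corresponding stage of the chain embeds in it. It deduces that all stages embed in the initial bialgebra, so the chain converges. Generators are then handled by adding a third monad.

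**The main contribution is a direct proof of (a)⇒(b), given in §4.** It reads a solution off the free multialgebra $F$ by splitting the evaluation map $A+\sum_iS_iF\to F$, as in Lambek's lemma [7]. It uses no chain, no cocones and no induction of any kind. It treats every $A$ and every $I$ at once.

There are two further simplifications.

- Exceptional monads are identified directly, including their value at $\emptyset$. Trnková's theorem on intersections, and the closure of functors and monads built on it in [1, §VII], are not needed.
- Both sufficiency cases of Theorem A are settled by writing down a solution. No separate theorem on coproducts with exception monads is needed.

Several ingredients are borrowed, and all are proved here. The complement $\bar S$ and Lemma 1 come from [1]. So does the device of taking powers of algebras to equalize their sizes and then transporting structure, which Lemma 2 applies fibre by fibre. Section 5 is a standard least-fixed-point argument in the spirit of [3]. Counting with disjoint copies of a set, as in Lemma 3, goes back to Koubek [6] and is also used in [1].

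## 3. Notation and a basic lemma

For an $S$-algebra $B$ and a map $f:X\to B$, write $f^\#:SX\to B$ for the unique homomorphism with $f^\#\eta=f$. For a homomorphism $k$ and a map $m$, uniqueness gives

$$kf^\#=(kf)^\#,\qquad Sm=(\eta m)^\#,\qquad f^\#\circ Sm=(fm)^\#,\qquad \eta^\#=\mathrm{id}.$$

The monad to which $\eta$ and $\#$ refer will be clear from the context.

**Lemma 1.** *If $S$ is consistent and $m:X\to Y$ is injective, then $Sm$ is injective and maps $\bar SX$ into $\bar SY$.*

*Proof.* We may assume $SX\ne\emptyset$. Choose $k:Y\to SX$ with $km=\eta$. Then $k^\#\circ Sm=\mathrm{id}$, so $Sm$ is injective.

Suppose $Sm(u)=\eta y$. If $y\notin m[X]$, choose $f,g:Y\to2$ with $fm=gm$ and $fy\ne gy$. Then

$$\eta(fy)=S(fm)(u)=S(gm)(u)=\eta(gy),$$

contradicting consistency. So $y=mx$ for some $x$, and $u=\eta x$ by injectivity of $Sm$. ∎

## 4. From a free multialgebra to a solution

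**Lemma 2.** *Let $W$ be a set and, for each $i$, let $p_i:W\to P_i$ be a surjection onto an $S_i$-algebra. Then there are a multialgebra $B$ and a surjection $q:B\to W$ such that each $p_iq$ is an $S_i$-homomorphism.*

*Proof.* Choose an infinite cardinal $\lambda$ that is at least $|W|$ and at least every $|S_i2|$. Put $B=W\times2^\lambda$ and let $q$ be the projection.

Every fibre of $p_iq$ has cardinality $2^\lambda$. So does the $S_i$-algebra $(S_i2)^\lambda$, because $2\le|S_i2|\le\lambda$. Hence there is a bijection

$$B\cong P_i\times(S_i2)^\lambda$$

whose first component is $p_iq$. Transport the product $S_i$-algebra structure to $B$ along it. ∎

**Proof of (a)⇒(b).** Let $F$ be the free multialgebra on $A$, with unit $\iota:A\to F$ and structure maps $\sigma_i:S_iF\to F$. Put

$$W=A+\sum_iS_iF,$$

and let $e:W\to F$ have components $\iota$ and the $\sigma_i$. Define surjections onto the free $S_i$-algebras $S_iF$ by

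$$p_i:W\to S_iF,\qquad p_i(w)=\begin{cases}w&\text{if $w$ lies in the summand with index $i$,}\\ \eta(ew)&\text{otherwise.}\end{cases}$$

Then $\sigma_ip_i=e$.

Take $q:B\to W$ from Lemma 2. Lift the inclusion $A\to W$ to a map $A\to B$, extend the lift to a homomorphism $F\to B$, and compose with $q$. This gives a map $g:F\to W$ such that $g\iota$ is the inclusion of $A$ and each

$$s_i=p_ig:F\to S_iF$$

is an $S_i$-homomorphism. The map $eg=\sigma_is_i$ is therefore an $S_i$-homomorphism for every $i$, and $eg\iota=\iota$. Since $F$ is free, $eg=\mathrm{id}$.

Let $N_i\subseteq F$ be the preimage under $g$ of the summand with index $i$. The definition of $p_i$ and the equation $eg=\mathrm{id}$ give

$$s_i(x)=\eta x\qquad\text{for all }x\notin N_i.\tag{1}$$

Because $g\iota$ is the inclusion, $\iota$ is injective, and $\iota[A]$ and the $N_j$ are pairwise disjoint. So we have an injection $m_i$ from $X_i=A+\sum_{j\ne i}N_j$ into $F$ whose image misses $N_i$. By (1),

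$$s_i\circ m_i^\#=(s_im_i)^\#=(\eta m_i)^\#=S_im_i .$$

Now apply Lemma 1. First, $S_im_i$ is injective, so $m_i^\#$ is injective. Second, for $u\in\bar S_iX_i$ the element $s_i(m_i^\#u)$ is not a variable, so $m_i^\#u\in N_i$ by (1). Thus the maps $m_i^\#$ restrict to injections $\bar S_iX_i\rightarrowtail N_i$. This is a solution. ∎

## 5. From a solution to a free multialgebra

The implication (c)⇒(b) is trivial. We now assume (b) and prove the remaining assertions of Theorem B.

**Shrinking the solution.** For $D\subseteq K$, Lemma 1 lets us regard $\bar S_i(D\cap X_i)$ as a subset of $\bar S_iX_i$. Put

$$\Gamma D=A\cup\bigcup_i r_i\bigl[\bar S_i(D\cap X_i)\bigr].$$

The operator $\Gamma$ is monotone. So the intersection $D_0$ of all $D$ with $\Gamma D\subseteq D$ satisfies $\Gamma D_0=D_0$. In particular $A\subseteq D_0$ and $D_0\cap N_i=r_i[\bar S_i(D_0\cap X_i)]$, so the sets $D_0\cap N_i$ form a solution. Replacing the given solution by this one, we may assume:

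- (i) every $r_i$ is bijective;
- (ii) the only $D\subseteq K$ with $\Gamma D\subseteq D$ is $K$.

**Freeness.** By (i), the rules $\eta x\mapsto x$ and $u\mapsto r_iu$ for $u\in\bar S_iX_i$ define a bijection $\theta_i:S_iX_i\to K$. Transport the free $S_i$-algebra structure along $\theta_i$. This makes $K$ a multialgebra.

Let $B$ be a multialgebra and $h:A\to B$ a map. A map $f:K\to B$ is an $S_i$-homomorphism exactly when $f\theta_i=(f|X_i)^\#$, and this equation always holds on variables. So $f$ is a homomorphism extending $h$ exactly when

$$f(a)=h(a),\qquad f(r_iu)=(f|X_i)^\#(u)\tag{2}$$

for all $a\in A$, $i\in I$ and $u\in\bar S_iX_i$. We show that there is exactly one such $f$.

For a partial map $f:D\to B$ with $D\subseteq K$, define $\Phi f:\Gamma D\to B$ by

$$\Phi f(a)=h(a),\qquad \Phi f(r_iu)=\bigl(f|(D\cap X_i)\bigr)^\#(u).$$

This is well defined, since the $r_i$ are injective and land in different summands of $K$, none of them $A$. The operator $\Phi$ preserves inclusion of partial maps, by the rule $f^\#\circ Sm=(fm)^\#$. For total $f$, condition (2) says $f=\Phi f$.

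*Existence.* The partial maps with $f\subseteq\Phi f$ include the empty map and are closed under unions of chains. By Zorn's lemma there is a maximal one, $f$. Since $\Phi f\subseteq\Phi\Phi f$, maximality gives $f=\Phi f$. Its domain satisfies $D=\Gamma D$, so $f$ is total by (ii).

*Uniqueness.* Let $f,f'$ be total fixed points of $\Phi$, and let $D$ be the set on which they agree. Both extend $\Phi(f|D)$, so $\Gamma D\subseteq D$. Hence $D=K$.

Thus $K$ is the free multialgebra on $A$, which proves (a).

**Initiality.** Let $(N_i',r_i')$ be any solution over $A$. Consider the partial injections $f:D\to K'$ that are the identity on $D\cap A$ and map each $D\cap N_i$ into $N_i'$. For such an $f$, with restrictions $f_i:D\cap X_i\to X_i'$, define $\Phi f:\Gamma D\to K'$ by

$$\Phi f(a)=a,\qquad \Phi f(r_iu)=r_i'\bigl(S_if_i(u)\bigr).$$

By Lemma 1 and the injectivity of the $r_i'$, this is again a partial injection of the same kind. These partial injections are closed under restriction and under unions of chains, and $\Phi$ is monotone. So the existence and uniqueness paragraphs apply word for word, and $\Phi$ has exactly one total fixed point. Its total fixed points are precisely the morphisms of solutions $K\to K'$. This proves (c).

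Every initial solution is isomorphic to this one, so it too satisfies (i) and (ii). The last assertions of Theorem B follow. ∎

The $i$-th coproduct injection at $A$ is $\theta_i\circ S_i(A\hookrightarrow X_i)$. By Lemma 1 it is injective, which is the conservativity result of [1].

## 6. Proof of Theorem A

**Lemma 3.** *If $S$ is consistent and not exceptional, then $|\bar SX|\ge|X|$ for all sufficiently large sets $X$.*

*Proof.* Suppose that $|\bar SX|<|X|$ for arbitrarily large $X$. We show that $S$ is exceptional. The key point is that every non-variable acts as a constant:

$$f^\#u=g^\#u\quad\text{for all }u\in\bar SY\text{ and all maps }f,g\text{ from }Y\text{ to an }S\text{-algebra }B.\tag{3}$$

This is trivial if $Y=\emptyset$. Otherwise choose an infinite $X$ with $|Y|\le|X|$ and $|\bar SX|<|X|$. There are $|X|$ injections $Y\to X$ with pairwise disjoint images. By Lemma 1 each carries $u$ into $\bar SX$, so two of them, $m$ and $n$, satisfy $Sm(u)=Sn(u)$. Choose $k:X\to B$ with $km=f$ and $kn=g$. Applying $k^\#$ gives (3).

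Put $E=\bar S1$. For $c\in E$ and a nonempty $S$-algebra $B$, let $c_B=b^\#c$, where $b:1\to B$ is any map. By (3) this does not depend on $b$, so homomorphisms preserve these constants. Whenever $SY\neq\emptyset$, define

$$\varphi_Y:Y+E\to SY,\qquad y\mapsto\eta y,\quad c\mapsto c_{SY}.$$

Let $t:Y\to1$ be the unique map.

*The map $\varphi_Y$ is injective.* The homomorphism $St$ sends variables to the variable of $S1$, and sends $c_{SY}$ to $c_{S1}=\eta^\#c=c$. So the $c_{SY}$ are distinct non-variables. Also $\eta$ is injective.

*The map $\varphi_Y$ is surjective.* Let $u\in\bar SY$ and put $c=St(u)$. Choose $b:1\to SY$, taking its value to be a variable if $Y\ne\emptyset$. By (3),

$$u=\eta^\#u=(bt)^\#u=b^\#c .$$

If $Y\ne\emptyset$, then $c$ is not a variable, since otherwise $u$ would be one. If $Y=\emptyset$, then $c$ is not a variable by Lemma 1. So $c\in E$ and $u=c_{SY}$.

The bijections $\varphi_Y$ respect units. They also respect Kleisli extension: for $f:Y\to SZ$, the map $f^\#$ sends $\eta y$ to $fy$ and $c_{SY}$ to $c_{SZ}$, exactly as in $M_E$. Finally, $SY$ can be empty only if $Y$ is. Hence $S\cong M_E$ if $S\emptyset\ne\emptyset$, and $S\cong M_E^0$ otherwise. ∎

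**Proof of Theorem A.** By Kelly's fact and Theorem B, the coproduct exists if and only if, for every set $A$, there are sets $N_i$ with

$$|\bar S_iX_i|\le|N_i|\quad\text{for all }i,\qquad\text{where }X_i=A+\sum_{j\ne i}N_j.\tag{4}$$

*Sufficiency.* Suppose there are arbitrarily large common fixpoints. Choose an infinite one $\kappa\ge|A|+|I|$ and put $N_i=\kappa$ for all $i$. Then $|X_i|\le\kappa$, so Lemma 1 gives $|\bar S_iX_i|\le|S_i\kappa|=\kappa$.

Suppose instead that, for some index $k$, every $S_i$ with $i\ne k$ is exceptional, with exception set $E_i$. Put $N_i=E_i$ for $i\ne k$. This determines $X_k$, and we put $N_k=\bar S_kX_k$. Then (4) holds, since $|\bar S_iX|\le|E_i|$ for all $X$ and all $i\ne k$.

*Necessity.* Suppose the coproduct exists and two members of the family, say $S_1$ and $S_2$, are non-exceptional. Let $A$ be any infinite set so large that the conclusion of Lemma 3 holds for both whenever $|X|\ge|A|$. Take sets $N_i$ satisfying (4), and let $\kappa\ge|A|$ be the cardinality of the total set $K$.

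For $i=1,2$ we have $|X_i|\le|\bar S_iX_i|\le|N_i|$ and $K=X_i+N_i$. Hence $|N_1|=|N_2|=\kappa$. For every $i\in I$, the set $X_i$ contains $N_1$ or $N_2$, so $|X_i|=\kappa$. Therefore

$$\kappa\le|S_i\kappa|=|X_i|+|\bar S_iX_i|\le|X_i|+|N_i|=\kappa .$$

So $\kappa$ is a common fixpoint. Since $A$ can be arbitrarily large, so can $\kappa$. ∎

## Appendix: Kelly's fact

We recall the standard argument; see [5].

Suppose free multialgebras exist, and let $M$ be their monad. The forgetful functor from multialgebras creates coequalizers of pairs that split in Set, because each functor $\mathrm{Set}^{S_i}\to\mathrm{Set}$ does. By Beck's theorem, the category of multialgebras is isomorphic over Set to $\mathrm{Set}^M$. Monad morphisms $S\to V$ correspond naturally to functors $\mathrm{Set}^V\to\mathrm{Set}^S$ over Set. A functor over Set into multialgebras is just a family of such functors into the $\mathrm{Set}^{S_i}$. So $M$ is the coproduct.

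Conversely, let $M$ be the coproduct. For a set $B$, let $C_BX=B^{(B^X)}$ be the continuation monad. The $S$-algebra structures on $B$ correspond, naturally in $S$, to monad morphisms $S\to C_B$, via $u\mapsto(f\mapsto f^\#u)$. So $M$-algebra structures on $B$ are the same as multialgebra structures.

For a map $k:B\to B'$, consider the pairs $(p,p')\in C_BX\times C_{B'}X$ with $k(p(f))=p'(kf)$ for all $f:X\to B$. They form a submonad of $C_B\times C_{B'}$. Given $S$-algebra structures on $B$ and $B'$, the map $k$ is a homomorphism exactly when $S\to C_B\times C_{B'}$ factors through this submonad. A morphism out of $M$ factors through a submonad exactly when its restrictions to all the $S_i$ do. So $M$-algebras and multialgebras also have the same homomorphisms, and $MA$ is the free multialgebra on $A$. ∎
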